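\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\title[BLD-elliptic manifolds without the theorems of Gromov and Pansu]
{Fundamental groups of BLD-elliptic manifolds\\ without the theorems of Gromov and Pansu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Donne and Pankka proved that a closed Riemannian manifold admitting a
BLD-map, or more generally a Lipschitz quotient map, from $\R^n$ has
virtually abelian fundamental group. We give a short direct proof, by
making the group act as a crystallographic group on a Euclidean space.
The proof uses neither Gromov's polynomial growth theorem nor Pansu's
theorems, and it involves no nilpotent groups or asymptotic cones.
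\end{abstract}

\maketitle

\section{Introduction}

A map $F$ between metric spaces is an \emph{$L$-Lipschitz quotient}
\cite{BJLPS}, where $L\ge1$, if
\[
B(F(x),r/L)\subset F(B(x,r))\subset B(F(x),Lr)
\qquad\text{for all $x$ and all $r>0$.}
\]
A \emph{BLD-map} is a continuous, open, discrete map that changes the
length of every path by at most a fixed factor. By lifting geodesics one
sees that a BLD-map between complete connected Riemannian manifolds is a
Lipschitz quotient. This is standard; see \cite[Proposition 4.13]{HR} or
\cite[Theorem 1.1]{Lu}. So the following statement contains both main
results of \cite{LP}, namely Theorems 1.1 and 1.2 there.

\begin{theorem}[Le Donne--Pankka]\label{thm:main}
Let $N$ be a closed connected Riemannian manifold, of any dimension, that
admits a Lipschitz quotient $\R^n\to N$, for instance a BLD-map. Then
$\pi_1(N)$ is virtually abelian and has polynomial growth of order at
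most $n$.
\end{theorem}

\subsection*{Previous proofs}
The growth bound is easy. From it, Le Donne and Pankka deduce that
$\pi_1(N)$ is virtually nilpotent, by Gromov's theorem \cite{Gr}. They then
use Pansu's identification of the asymptotic cone with the Carnot group
associated to the Malcev closure \cite{Pa1}, and Pansu's differentiation
theorem \cite{Pa2}.

Manin and Prywes \cite{MP} proved virtual abelianness for all closed
elliptic and quasiregularly elliptic manifolds. This generalizes the BLD
case in another direction, which we do not treat. Their proof also goes
through Gromov's theorem. It then combines an embedding of rings
$H^*(N;\R)\to\bigwedge^*\R^n$, due to Berdnikov--Guth--Manin and
Heikkil\"a--Pankka, with Nomizu's theorem on nilmanifolds.

These are the only proofs I know of. In either one, Gromov's theorem may be
supplied by the simpler arguments of Kleiner \cite{Kl} or Ozawa \cite{Oz}.
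One must still prove that theorem first and pass from nilpotent to abelian
afterwards.

\subsection*{What is new}
We remove both stages. The complete proof below is comparable in length to
the deduction of Theorem~\ref{thm:main} from the theorems of Gromov and
Pansu in \cite{LP}. Besides the \v Svarc--Milnor lemma, it uses only the
following textbook facts. See \cite{Kr} for the ergodic theory, and
\cite{St} and \cite{Bu} for short proofs of (C) and (D).
\begin{enumerate}
\item[(A)] An action of $\Z^n$ by homeomorphisms of a nonempty compact
metrizable space has an ergodic invariant Borel probability measure.
\item[(B)] (von Neumann) If $U$ is a linear isometry of a Hilbert space,
then $\frac1t\sum_{i=0}^{t-1}U^i\xi$ converges in norm for every $\xi$.
\item[(C)] (Kingman) If $T$ preserves a probability measure, and
$a_t\ge0$ are integrable functions with $a_{s+t}\le a_s+a_t\circ T^s$ for
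$s,t\ge1$, then $a_t/t$ converges almost everywhere.
\item[(D)] (Bieberbach) In a discrete cocompact group of isometries of
$\R^k$, the translations form a subgroup of finite index.
\end{enumerate}

We work with a finitely generated group $\Gamma$, with word length $|g|$,
metric $d(g,h)=|g^{-1}h|$ and balls $B_r=\{g:|g|\le r\}$. On $\R^n$ and
$\Z^n$ we use the maximum norm $|x|$; this affects only the constant of a
Lipschitz quotient. Call $f\colon\Z^n\to\Gamma$ a \emph{coarse
$L$-quotient} if
\begin{enumerate}
\item[(Q1)] $d(f(x),f(y))\le L|x-y|$ for all $x,y\in\Z^n$;
\item[(Q2)] for all $x\in\Z^n$ and $g\in\Gamma$ there is $y\in\Z^n$ with
$|y-x|\le L\,d(f(x),g)$ and $d(f(y),g)\le L$.
\end{enumerate}
Both conditions are preserved by translations of $\Z^n$ and by left
translations of $\Gamma$.

\begin{theorem}\label{thm:group}
If there is a coarse $L$-quotient $\Z^n\to\Gamma$, then $\#B_r=O(r^n)$ and
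$\Gamma$ is virtually abelian.
\end{theorem}

The proof has three steps. Polynomial growth gives an explicit isometric
action of $\Gamma$ on a Hilbert space, with orbit map $b$
(Section~\ref{sec:action}). For a typical coarse quotient $f$, the map
$b\circ f$ is asymptotically linear, and it collapses only those directions
that $f$ itself collapses (Section~\ref{sec:typical}). The range of the
linear map is then a Euclidean space on which $\Gamma$ acts properly and
cocompactly (Section~\ref{sec:project}). Theorem~\ref{thm:main} follows by
lifting to the universal cover (Section~\ref{sec:manifold}).

\subsection*{Sources of the ideas}
A quasi-isometry is a coarse quotient, so Theorem~\ref{thm:group} includes
the quasi-isometric rigidity of $\Z^n$. That case was proved without
Gromov's theorem by Shalom \cite{Sh}, and again by de Cornulier, Tessera and
Valette \cite{CTV}. The plan of cutting a Hilbert space action down to a
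Euclidean one comes from \cite{CTV}. There the quasi-isometry supplies both
an undistorted embedding in Hilbert space and, through Shalom's invariance
theorem for property $H_{FD}$, the finite-dimensional subspace. A quotient
map may collapse directions, and does not directly supply either one.
Lemma~\ref{lem:typical}, which replaces both, is the main new point.

Putting an invariant measure on a compact space of maps is an idea from the
couplings of Gromov and Shalom; see \cite{Sh}. Building cocycles from almost
invariant functions is standard; see for instance \cite{Te}. The almost
everywhere convergence of $b(f(tv))/t$ below is a case of the random
ergodic theorem of Beck and Schwartz \cite{BS}; we include its proof.

\section{An action on Hilbert space}\label{sec:action}

In Sections \ref{sec:action}--\ref{sec:project} we assume the hypothesis of
Theorem~\ref{thm:group}. Let $\Omega$ be the set of coarse $L$-quotients
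$f\colon\Z^n\to\Gamma$ with $f(0)=e$. It is nonempty. By (Q2), for every
$f\in\Omega$,
\begin{equation}\label{eq:onto}
\text{each $g\in\Gamma$ is within distance $L$ of some $f(x)$ with
$|x|\le L|g|$.}
\end{equation}
Hence $\#B_r\le\#B_L\,(2Lr+1)^n$, which is the growth bound. It follows that
\begin{equation}\label{eq:doubling}
\#B_{2R}\le 2^{n+1}\,\#B_R
\end{equation}
for infinitely many positive integers $R$, since otherwise $\#B_{2^j}$
would be at least a constant times $2^{(n+1)j}$.

A \emph{cocycle} is a map $b$ from $\Gamma$ to a real Hilbert space such
that
\[
b(gh)=b(g)+\pi(g)b(h)
\]
for some orthogonal representation $\pi$ of $\Gamma$. It satisfies
$\|b(gh)\|\le\|b(g)\|+\|b(h)\|$ and $\|b(g)-b(h)\|=\|b(g^{-1}h)\|$. In
particular it is Lipschitz.

\begin{lemma}\label{lem:cocycle}
There are cocycles $b_R$, indexed by an infinite set of positive integers
$R$, and a cocycle $b$ with values in a separable Hilbert space $H$, such
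that
\begin{enumerate}
\item[(i)] $\|b_R(g)\|\ge R$ whenever $|g|\ge4R$;
\item[(ii)] $\|b_R(g)\|\to\|b(g)\|$ as $R\to\infty$, for each $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R$ satisfying \eqref{eq:doubling}, let
$\varphi_g(h)=\max\{2R-d(g,h),0\}$ be the tent function centred at $g$,
and put
\[
b_R(g)=\frac{\varphi_g-\varphi_e}{\sqrt{2\,\#B_R}}\in\ell^2(\Gamma).
\]
This is a cocycle for the left regular representation. If $|g|\ge4R$, the
two tents have disjoint supports, and each is at least $R$ on $\#B_R$
points. This gives (i).

For any $g$, the function $|\varphi_g-\varphi_e|$ is at most $|g|$ and is
supported on at most $2\,\#B_{2R}$ points. So
$\|b_R(g)\|^2\le2^{n+1}|g|^2$. Pass to a diagonal subsequence along which
$\langle b_R(g),b_R(h)\rangle$ converges for all $g,h$. The limit is a
positive semidefinite kernel, so it equals $\langle b(g),b(h)\rangle$ for
some vectors $b(g)$ that span a dense subspace of a Hilbert space $H$. This
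gives (ii). The assignment $b(h)\mapsto b(gh)-b(g)$ preserves inner
products, because it does so for each $b_R$. It therefore extends to a
linear isometry $\pi(g)$ of $H$. Evaluating on the vectors $b(h)$ shows that
$\pi(g)\pi(g')=\pi(gg')$ and $\pi(e)=I$. Thus $b$ is a cocycle.
\end{proof}

\section{A typical quotient is asymptotically linear}\label{sec:typical}

Fix $b_R$, $b$, $\pi$ and $H$ as above. The letters $s,t$ denote positive
integers.

\begin{lemma}\label{lem:typical}
There are $f\in\Omega$ and a linear map $\Lambda\colon\R^n\to H$ such that,
for every $v\in\Z^n$,
\[
\lim_{t\to\infty}\frac{b(f(tv))}{t}=\Lambda v
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{|f(tv)|}{t}\le5\,\|\Lambda v\|.
\]
\end{lemma}

\begin{proof}
The set $\Omega$ is closed in the product of finite sets
$\prod_{x\in\Z^n}B_{L|x|}$, since each instance of (Q1) or (Q2) involves
only finitely many coordinates. So $\Omega$ is compact and metrizable. The
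group $\Z^n$ acts on it continuously by
\[
(T_xf)(y)=f(x)^{-1}f(x+y).
\]
By (A), fix an ergodic invariant probability measure $\mu$.

\smallskip\noindent\emph{The first limit.}
Define operators $U_x$ on $L^2(\Omega,\mu;H)$, and elements $\beta_x$ of
this space, by
\[
(U_x\xi)(f)=\pi(f(x))\,\xi(T_xf),\qquad \beta_x(f)=b(f(x)).
\]
Since $f(x+y)=f(x)\,(T_xf)(y)$, the $U_x$ form an orthogonal representation
of $\Z^n$, and
\begin{equation}\label{eq:beta}
\beta_{x+y}=\beta_x+U_x\beta_y .
\end{equation}
In particular $\beta_{tv}=\sum_{i=0}^{t-1}U_v^i\beta_v$. By (B),
$\beta_{tv}/t$ converges in $L^2$ to some $\lambda_v$. By \eqref{eq:beta},
$U_x\beta_{tv}-\beta_{tv}=U_{tv}\beta_x-\beta_x$, which is bounded in $t$.
Hence $U_x\lambda_v=\lambda_v$ for all $x$. By ergodicity,
$\|\lambda_v(f)\|$ is therefore almost everywhere equal to a constant
$q(v)$. Also $\lambda_{v+w}=\lambda_v+\lambda_w$, because
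\[
\beta_{t(v+w)}-t\lambda_v-t\lambda_w
=(\beta_{tv}-t\lambda_v)+U_{tv}(\beta_{tw}-t\lambda_w)
\]
has norm $o(t)$. Thus \eqref{eq:beta} holds with $\beta_x-\lambda_x$ in
place of $\beta_x$, and so the functions
$a_t(f)=\|\beta_{tv}(f)-t\lambda_v(f)\|$ satisfy
$a_{s+t}\le a_s+a_t\circ T_v^s$ almost everywhere. Since $a_t/t\to0$ in
$L^2$, (C) gives
\begin{equation}\label{eq:first}
b(f(tv))/t\to\lambda_v(f)\qquad\text{for almost every $f$.}
\end{equation}

\smallskip\noindent\emph{The second limit.}
The functions $f\mapsto|f(tv)|$ also satisfy the hypothesis of (C) for
$T_v$. Moreover $|(T_xf)(tv)|=d(f(x),f(x+tv))$ differs from $|f(tv)|$ by at
most $2L|x|$. So the limit of $|f(tv)|/t$ is invariant under every $T_x$,
and there is a constant $\sigma(v)$ such that
\begin{equation}\label{eq:second}
|f(tv)|/t\to\sigma(v)\qquad\text{for almost every $f$.}
\end{equation}

\smallskip\noindent\emph{Comparison.}
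We claim that $\sigma(v)\le5q(v)$. We may assume $\sigma=\sigma(v)>0$. Fix
$s$, and for each index $R$ put $m=\lceil5R/(s\sigma)\rceil$. The element
$f(msv)$ is the product of the $m$ elements $(T_{isv}f)(sv)$, $0\le i<m$,
each of which is distributed like $f(sv)$. By Lemma~\ref{lem:cocycle}(i)
and the subadditivity of $\|b_R\|$,
\[
R\cdot\mu\{f:|f(msv)|\ge4R\}
\le\int\|b_R(f(msv))\|\,d\mu
\le m\int\|b_R(f(sv))\|\,d\mu .
\]
Divide by $ms$ and let $R\to\infty$, so that $R/(ms)\to\sigma/5$. By
\eqref{eq:second}, $|f(msv)|/R\to5$ almost everywhere, so the measure on
the left tends to $1$. On the right, $f(sv)$ takes only finitely many
values, so Lemma~\ref{lem:cocycle}(ii) applies. We obtain
\[
\frac\sigma5\le\frac1s\int\|b(f(sv))\|\,d\mu .
\]
As $s\to\infty$, the right side tends to $q(v)$, since
$\beta_{sv}/s\to\lambda_v$ in $L^2$. This proves the claim.

\smallskip
As $\Z^n$ is countable, almost every $f$ satisfies \eqref{eq:first},
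\eqref{eq:second}, $\|\lambda_v(f)\|=q(v)$ and
$\lambda_{v+w}(f)=\lambda_v(f)+\lambda_w(f)$ for all $v,w$ at once. Choose
such an $f$, and let $\Lambda$ be the linear extension of
$v\mapsto\lambda_v(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:group}}\label{sec:project}

Take $f$ and $\Lambda$ from Lemma~\ref{lem:typical}. Let
$E=\Lambda(\R^n)$, a Euclidean space of dimension at most $n$, and let
$P\colon H\to E$ be the orthogonal projection.

\smallskip\noindent\emph{The limits are uniform.}
The function
\[
u(x)=\|b(f(x))-\Lambda x\|+\max\{|f(x)|-5\|\Lambda x\|,\,0\}
\]
is $C$-Lipschitz on $\Z^n$ for some $C$, and $u(tv)=o(t)$ for each
$v\in\Z^n$. Fix a positive integer $M$ and put $t=\lceil r/M\rceil$. Every
$x$ with $|x|\le r$ is within distance $t$ of a point $tv$, where $v$ is
one of the finitely many lattice points with $|v|\le M$. So
$\limsup_{r\to\infty}r^{-1}\max_{|x|\le r}u(x)\le C/M$. Since $M$ is
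arbitrary,
\begin{equation}\label{eq:uniform}
\max_{|x|\le r}u(x)=o(r).
\end{equation}
Given $g\in\Gamma$, choose $x$ as in \eqref{eq:onto}. Since $b$ is
Lipschitz, \eqref{eq:uniform} gives $\|b(g)-\Lambda x\|=o(|g|)$ and
$|g|\le5\|\Lambda x\|+o(|g|)$. Hence, as $|g|\to\infty$,
\begin{equation}\label{eq:key}
\dist(b(g),E)=o(|g|)
\qquad\text{and}\qquad
\|Pb(g)\|\ge\tfrac15|g|-o(|g|).
\end{equation}

\smallskip\noindent\emph{The group acts on $E$.}
Let $g\in\Gamma$ and $v\in\Z^n$. By the cocycle identity,
\[
\pi(g)\Lambda v=\lim_{t\to\infty}\frac{\pi(g)\,b(f(tv))}{t}
=\lim_{t\to\infty}\frac{b(gf(tv))}{t}.
\]
Since $|gf(tv)|=O(t)$, the first part of \eqref{eq:key} shows that this
limit lies in $E$. So $E$ is invariant under the orthogonal representation
$\pi$, and $P$ commutes with $\pi$. Therefore
\[
g\cdot p=\pi(g)p+Pb(g)
\]
defines an isometric action of $\Gamma$ on $E$.

\smallskip\noindent\emph{The action is proper and cocompact.}
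By the second part of \eqref{eq:key}, $\|g\cdot0\|\to\infty$ as
$|g|\to\infty$. So the action is proper: its kernel is finite and its image
is discrete.

Each $p\in E$ is within bounded distance of some $\Lambda x$ with
$x\in\Z^n$ and $|x|=O(\|p\|+1)$. By \eqref{eq:uniform},
$\|f(x)\cdot0-p\|=o(\|p\|)$. Thus there is $r_0$ such that
$\|f(x)^{-1}\cdot p\|<\|p\|$ whenever $\|p\|>r_0$. By properness every
orbit has a point of least norm, and that norm must be at most $r_0$. So
the action is cocompact.

\smallskip\noindent\emph{Conclusion.}
By (D), the subgroup $\Gamma_0$ of elements acting by translations has
finite index in $\Gamma$, and so is finitely generated. All its commutators
lie in the finite kernel of the action. Each of its generators therefore
has finitely many conjugates in $\Gamma_0$, that is, a centralizer of finite
index. The intersection of these finitely many centralizers is the centre
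of $\Gamma_0$. It is an abelian subgroup of finite index in $\Gamma$.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:manifold}

Let $F\colon\R^n\to N$ be an $L$-Lipschitz quotient. Let
$\kappa\colon X\to N$ be the Riemannian universal cover, and let
$\tilde F\colon\R^n\to X$ be a lift of $F$. Since $\kappa$ preserves
lengths of paths, $\tilde F$ is $L$-Lipschitz. We claim that for all
$x\in\R^n$ and $z\in X$ there is $y\in\R^n$ with
\begin{equation}\label{eq:lift}
\tilde F(y)=z\qquad\text{and}\qquad|y-x|\le2L\,d(\tilde F(x),z).
\end{equation}
Since $N$ is compact, there is $\delta>0$ such that distinct points in a
fibre of $\kappa$ are at least $\delta$ apart. Put $\rho=d(\tilde F(x),z)$,
and suppose first that $0<\rho<\delta/(2L^2+1)$. As
$\kappa(z)\in B(F(x),2\rho)$, there is $y\in B(x,2L\rho)$ with
$F(y)=\kappa(z)$. The points $\tilde F(y)$ and $z$ lie in the same fibre
and are at most $(2L^2+1)\rho<\delta$ apart, so they are equal. In general,
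cut a minimizing geodesic from $\tilde F(x)$ to $z$ into short pieces and
apply this to each piece in turn. This proves the claim.

Fix $o\in X$. By the \v Svarc--Milnor lemma \cite[Proposition I.8.19]{BH},
the deck group $\Gamma\cong\pi_1(N)$ is finitely generated, and the
injective map $g\mapsto go$ is a quasi-isometry $\Gamma\to X$. Choose a
quasi-inverse $\psi\colon X\to\Gamma$ with $\psi(go)=g$, and let $f$ be the
restriction of $\psi\circ\tilde F$ to $\Z^n$.

Nonzero distances in $\Z^n$ and in $\Gamma$ are at least $1$, so additive
constants can be absorbed into multiplicative ones. Thus $f$ satisfies (Q1)
with some constant. For (Q2), take $y=x$ if $g=f(x)$. Otherwise apply
\eqref{eq:lift} with $z=go$, and round the resulting point to a nearest
lattice point $y$. Then $|y-x|=O(d(f(x),g))$, and $d(\tilde F(y),go)\le L$
gives $d(f(y),g)=O(1)$, with constants independent of $x$ and $g$. So $f$
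is a coarse $L'$-quotient for some $L'$, and Theorem~\ref{thm:group}
applies. \qed

\end{document}
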